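\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The denominators of extremal quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_r(w)$ be the least common denominator of the Fourier coefficients of the normalized extremal quasimodular form of weight $w$ and depth $r\leq4$. M.~Kaneko and M.~Koike conjectured, and P.~J.~Grabner proved, that its prime divisors are less than $w$. We determine $D_r(w)$ exactly, for all weights and at all primes: it is the least common denominator of an explicit family of hypergeometric terms. It follows that the prime divisors are less than $w/5$ for $r=1$ and less than $w/2$ for $r=2,3,4$, that these bounds are optimal, and that $\log D_r(w)\sim\kappa_rw$ with explicit constants $\kappa_r$.
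\end{abstract}
\maketitle

\section{Introduction}

Extremal quasimodular forms were introduced by M.~Kaneko and M.~Koike \cite{KK}. A form of weight $w$ and depth $r$ is extremal if its order at $i\infty$ is one less than the dimension of the space of forms of weight $w$ and depth $\leq r$. For $r\leq4$ such a form is unique once its leading coefficient is normalized to $1$. We write $D_r(w)$ for the least common denominator of its Fourier coefficients.

It was conjectured in \cite{KK} that all prime divisors of $D_r(w)$ are less than $w$. The case $r=1$ is due to F.~Pellarin \cite{P} and A.~Mono \cite{M}, and P.~J.~Grabner \cite[Theorem~6.5]{G} proved the whole conjecture by means of differential recursions. Afterwards T.~Kaminaka and F.~Kato \cite{KaKa} and T.~Nakaya \cite{N} found all cases with $D_r(w)=1$. Nakaya also gave explicit multiples of $D_1(w)$. He observed that they can be much too large, for instance $1454953500$ in place of $D_1(26)=5$, and asked how the true denominators depend on the weight and the depth. We answer this question for $r\leq4$.

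The idea of studying these denominators by expanding in powers of $1/j$, together with the hypergeometric series for depths $1$ and $2$, is taken from \cite{N}; see also C.~Franc and G.~Mason \cite{FM}. For depths $3$ and $4$ the differential equations have the local types of the even and odd rigid families of C.~Simpson. Series solutions of rigid equations were studied in general by T.~Oshima \cite{O}; we derive the ones we need directly. Valuations of hypergeometric terms are computed by the classical method of counting carries, as in B.~Dwork \cite{D}, G.~Christol \cite{C}, and C.~Franc, T.~Gannon and G.~Mason \cite{FGM}. The main difficulty is that in depths $3$ and $4$ each coefficient is a sum of many such terms, which might cancel.

Section~\ref{sec:basics} fixes the notation. In Section~\ref{sec:series} we express the extremal forms by hypergeometric terms $T(k,l)$, and in Section~\ref{sec:carries} we compute the valuations of these terms.

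Section~\ref{sec:descent} is the core of the paper. By a descent on $p$-adic digits we show that cancellation never lowers the common denominator.

Section~\ref{sec:main} contains the results. Theorem~\ref{thm:exact} states that $D_r(w)$ is the least common denominator of the $T(k,l)$. Theorem~\ref{thm:primes} replaces the bound $w$ for the prime divisors by the optimal bounds $w/5$ for $r=1$ and $w/2$ for $r=2,3,4$. Theorem~\ref{thm:growth} gives the asymptotic size of $\log D_r(w)$.

\section{Basics}\label{sec:basics}

\subsection{Quasimodular forms}
We use the standard notation $q=e^{2\pi iz}$, $E_4$, $E_6$, $\Delta$, and write $\QM_w^r$ for the space of quasimodular forms of level one, weight $w$ and depth $\leq r$. Throughout, $1\leq r\leq4$ and $w\geq2r$ is even with $w\neq2r+2$. Put
\[
n=\dim\QM_w^r-1,\qquad C=n+1.
\]
By the dimension formula \cite[Proposition~2.1]{G}, $n$ is determined by
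\begin{equation}\label{eq:dim}
(r+1)w=12n+4\mu+6\varepsilon,\qquad\mu\in\{0,1,2\},\quad\varepsilon\in\{0,1\}.
\end{equation}
There is a unique $f=q^n+O(q^{n+1})$ in $\QM_w^r$, the normalized extremal form \cite{P,G}.

We use the following facts from \cite[Definition~3.1, Propositions~3.2 and~3.3]{G}. There are functions $f_0=f,f_1,\ldots,f_r$, where $f_k$ is a polynomial of degree $k$ in $z$ with quasimodular coefficients. Their span $\mathcal V$ is invariant under the weight $w-r$ action of $\mathrm{SL}(2,\Z)$, and is the $r$-th symmetric power of the standard representation. Their Wronskian $W$ is a non-zero modular form of weight $(r+1)w$.

\subsection{Rising factorials}
Let $p$ be a prime, $v$ the $p$-adic valuation and $|\cdot|=p^{-v(\cdot)}$. We write $X\approx Y$ if $X/Y\equiv1\pmod p$, and $[\,\cdot\,]$ for the indicator of a condition. The letters $P,Q$ denote powers of $p$, and $\sum_Q$ runs over $Q=p,p^2,\ldots$. For $p$-integral $X$ define $X_Q$ and $X^{(Q)}$ by
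\[
X_Q\equiv-X\pmod Q,\quad0\leq X_Q<Q,\qquad X^{(Q)}=(X+X_Q)/Q.
\]
Let $(X)_k=X(X+1)\cdots(X+k-1)$. Counting multiples of $Q$ gives
\begin{equation}\label{eq:kummer}
v\bigl((X)_k/k!\bigr)=\sum_Q[\,k\bmod Q>X_Q\,].
\end{equation}
Wilson's theorem gives $(X)_{pk}\approx(-p)^k(X^{(p)})_k$, and by iteration
\begin{equation}\label{eq:wilson}
(X)_{Qk}\approx(Q!)^k(X^{(Q)})_k.
\end{equation}

\section{Hypergeometric series for extremal forms}\label{sec:series}

For $r=1$ put $s=w$. For $r\geq2$ put
\[
s=\begin{cases}
w+\frac12&\text{if }12\mid(r+1)w,\\
w-\frac32&\text{if }r=4\text{ and }w\equiv4\pmod6,\\
w-\frac12&\text{otherwise;}
\end{cases}
\]
then $C=\lceil(r+1)s/12\rceil$. Let $\lceil t\rceil_\rho$ be the least element of $\rho+\Z$ exceeding $t$. We define a list $\A$ of $r+1$ parameters.
\begin{itemize}
\item For $r=1$ let $\A=(\frac{6n-1}{12},\frac{6n+7}{12})$ if $w\equiv2\pmod6$, and $\A=(\frac{6n+1}{12},\frac{6n+5}{12})$ otherwise.
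\item For $r=2$ let $\A=(\lceil\frac s6\rceil_{1/6},\lceil\frac s6\rceil_{1/2},\lceil\frac s6\rceil_{5/6})$.
\item For $r=3$ let $\A=(\alpha,\beta,A,B)$, where
\[
\alpha=\lceil\tfrac s4\rceil_{1/4},\quad\beta=\lceil\tfrac s4\rceil_{3/4},\quad
A=\lceil\tfrac s6\rceil_{1/3},\quad B=\lceil\tfrac s6\rceil_{2/3}.
\]
\item For $r=4$ let $\A=(\alpha,\beta,A,B,B)$, where
\[
\alpha=\lceil\tfrac s3\rceil_{1/3},\quad\beta=\lceil\tfrac s3\rceil_{2/3},\quad
A=\lceil\tfrac s6\rceil_{1/2},\quad B=\lceil\tfrac s4\rceil_{1/2}.
\]
\end{itemize}
For $r=3,4$ we have $A+B=C$. In these cases put $\delta=r-3$ and
\begin{gather}
\tau(k,l)=\frac{(-1)^{(1-\delta)l}(A)_l^\delta}{l!}\cdot
\frac{(A)_k(B)_k^{1+\delta}}{k!\,(C)_k^2}\cdot\frac1{(C)_{k+l}^{1+\delta}},
\qquad g_N=\sum_{k+l=N}\tau(k,l),\label{eq:tau}\\
T(k,l)=1728^{k+l}(\alpha)_{k+l}(\beta)_{k+l}\,\tau(k,l).\label{eq:T}
\end{gather}
In particular
\begin{equation}\label{eq:T0}
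T(k,0)=\frac{1728^k\prod_{X\in\A}(X)_k}{k!\,(C)_k^r}.
\end{equation}
For $r=1,2$ we define $T(k,0)$ by \eqref{eq:T0} and set $T(k,l)=0$ for $l>0$.

\begin{lemma}\label{lem:rec}
For arbitrary $A,B>0$ and $C=A+B$ we have, with $g_{-1}=0$,
\begin{equation}\label{eq:rec}
(N+1)(N+C)^rg_{N+1}=R(N)g_N-(N-1+2A)^\delta g_{N-1}.
\end{equation}
Here $R(N)=AB-(N+C)^2-N(N+C-1)$ for $r=3$, and for $r=4$
\[
R(N)=(1-A)N(N+C-1)^2+A(N+1)(N+C)^2+(N+A)(N+B)^2.
\]
\end{lemma}
\begin{proof}
The series $\sum(C)_N^{1+\delta}g_Nx^N$ equals $e^{-x}{}_2F_2(A,B;C,C;x)$ for $r=3$, and $(1-x)^{-A}{}_3F_2(A,B,B;C,C;x)$ for $r=4$. Let $\theta=x\frac d{dx}$. Substitution into the hypergeometric equation shows that the series is annihilated by
\[
\theta(\theta+C-1)^2-xR(\theta)+x^2(\theta+2A)^\delta(\theta+C)^{1+\delta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:series}
We have $f=\Omega\sum_{k,l\geq0}T(k,l)\xi^{k+l}$, where
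\begin{align*}
\xi&=\Delta/E_4^3,&\Omega&=\Delta^nE_6^\varepsilon E_4^{(w-r-12n-6\varepsilon)/4}&&(r\neq3),\\
\xi&=\Delta/E_6^2,&\Omega&=\Delta^nE_4^\mu E_6^{-(w+1)/2}&&(r=3).
\end{align*}
\end{proposition}
\begin{proof}
The exponents of $\mathcal V$ at $q=0$ are non-negative integers, and one of them is $n$. Their sum is the order of $W$, which is at most $n$ by \eqref{eq:dim}. Hence they are $n,0,\ldots,0$, and $W$ is a constant multiple of $\Delta^nE_4^\mu E_6^\varepsilon$.

At a point of the upper half plane, the vanishing orders $o_0<\cdots<o_r$ occurring in $\mathcal V$ satisfy $\sum(o_j-j)=\operatorname{ord}W$. At $i$ they are therefore $0,\ldots,r-1,r+\varepsilon$. At $e^{2\pi i/3}$ they are $0,\ldots,r-1,r+\mu$, or possibly $0,\ldots,r-2,r,r+1$ if $\mu=2$. Their residues modulo $3$ correspond to the three possible eigenvalues of the stabilizer, whose multiplicities in a symmetric power differ by at most one. So for $\mu=2$ the first list occurs if $r=3$, and the second if $r=1,4$. For $r=2$ we always have $\mu=0$.

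Put $x=1728\xi$, and let $x_0=-1$ for $r=3$ and $x_0=1$ otherwise. Since $\Omega$ has weight $w-r$, the space $\mathcal V/\Omega$ is the solution space of a Fuchsian equation in $x$ with singularities $0,x_0,\infty$. The exponents at $0$ are $0,-n,\ldots,-n$. Those at $x_0$ and $\infty$ are the numbers $o_j-\operatorname{ord}\Omega$ divided by the ramification index $2$ or $3$. Going through the residues of $w$ modulo $12$ gives
\[
\begin{array}{c|l|l}
r&\text{exponents at }x_0&\text{exponents at }\infty\\\hline
1&0,\ \frac12&\A\\
2&0,\ 1,\ \frac12-\varepsilon&\A\\
3&0,\ 1,\ \sigma,\ \sigma+B-A&\alpha,\ \alpha+1,\ \beta,\ \beta+1\\
4&0,\ 1,\ 2,\ \sigma,\ \sigma+1&\alpha,\ \alpha+1,\ \beta,\ \beta+1,\ 2A
\end{array}
\]
Here $\sigma=C+A-\alpha-\beta$ for $r=3$ and $\sigma=2C-A-\alpha-\beta$ for $r=4$, so $\sigma\notin\Z$. The stabilizers are finite, so no logarithms occur at $x_0$ and $\infty$.

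If there are $m$ holomorphic solutions of orders $0,\ldots,m-1$ at $x_0$, then the coefficients of the monic equation have poles of order at most $r+1-m$ there. For the coefficients of the derivatives of order $\geq m$ this is Fuchs' condition. The other coefficients are determined from these by the $m$ solutions, whose Wronskian does not vanish at $x_0$. For $r\leq2$ the operator is thus $\theta(\theta+n)^r-x\prod_{X\in\A}(\theta+X)$, which proves the assertion.

For $r=3,4$ the operator is
\[
\theta(\theta+n)^r-xL(\theta)+x^2(\theta+\alpha)_2(\theta+\beta)_2(\theta+2A)^\delta
\]
with a polynomial $L$. Inserting the solutions with exponents $\alpha,\beta$ at $\infty$ gives $L(-\alpha)=L(-\beta)=0$, say $L=(\theta+\alpha)(\theta+\beta)\widetilde R$. Consequently the coefficients of $f/\Omega$ in powers of $x$, divided by $(\alpha)_N(\beta)_N$, satisfy \eqref{eq:rec} with $\widetilde R$ in place of $R$. It remains to show that $\widetilde R=R$.

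In the local solution with exponent $\sigma$, replace each power $(1-x/x_0)^\rho$ by the expansion for $N\to\infty$ of its Taylor coefficient $x_0^{-N}\Gamma(N-\rho)/(\Gamma(-\rho)N!)$. This yields a formal solution $x_0^{-N}N^{-\sigma-1}(1+O(1/N))$ of the recurrence for the coefficients. Multiply it by $(-1)^NN!(C)_N/((\alpha)_N(\beta)_N)$ for $r=3$, and by $(C)_N^2/((\alpha)_N(\beta)_N)$ for $r=4$. Up to a constant factor we obtain $\psi_N=N^\lambda(1+c_1/N+c_2/N^2+\cdots)$, with $\lambda=-A$ and $\lambda=A-1$ respectively, such that
\begin{align*}
\widetilde R(N)\psi_N&=-(N+C)^2\psi_{N+1}-N(N+C-1)\psi_{N-1}&&(r=3),\\
\widetilde R(N)\psi_N&=(N+1)(N+C)^2\psi_{N+1}+(N-1+2A)(N-1+C)^2\psi_{N-1}&&(r=4).
\end{align*}
Divide by $\psi_N$ and expand up to $O(1/N)$. In both cases the $c_j$ cancel and the result is $R(N)$. (For $r=4$ it is convenient to evaluate with $\psi_N=(A)_N/N!$.)
\end{proof}

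\section{Valuations of the terms}\label{sec:carries}

We extend the notation $X_Q$ to those $X\in\A$ which are not $p$-integral. For $p=2$ put $X_Q=Q/2-1$. For $p=3$ there are exactly two of them, and we assign them the values $Q/3-1$ and $2Q/3-1$. Counting with multiplicity, let
\[
\nu_Q=\#\{X\in\A:X_Q\leq C_Q\},\qquad\Lambda_p=\sup_{k,l}\bigl(-v(T(k,l))\bigr).
\]
We speak of the \emph{main case} if $r=3$, $p\neq3$ or $r=4$, $p\neq2$. Then $A$ and $B$ are $p$-integral.

\begin{lemma}\label{lem:val}
Let a bar denote the least non-negative residue modulo $Q$. Then
\begin{equation}\label{eq:val0}
v(T(k,0))=\sum_Q\Bigl(\sum_{X\in\A}[\bar k>X_Q]-r[\bar k>C_Q]\Bigr).
\end{equation}
Outside the main case, $v(T(k,l))>v(T(k+l,0))$ for $l>0$. In the main case, with $N=k+l$,
\begin{equation}\label{eq:val}
\begin{split}
v(T(k,l))=\sum_Q\Bigl(&[\bar N>\alpha_Q]+[\bar N>\beta_Q]-(1+\delta)[\bar N>C_Q]\\
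&+[\bar k>A_Q]+(1+\delta)[\bar k>B_Q]-2[\bar k>C_Q]\\
&+\delta[\bar l>A_Q]+(1-\delta)[\bar k+\bar l\geq Q]\Bigr).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
For $p$-integral parameters use \eqref{eq:kummer}. The last term of \eqref{eq:val} comes from $\binom Nk^{1-\delta}$. The product of $1728^k$ and the symbols $(X)_k$ with $X$ not $p$-integral has valuation $k$ for $p=3$, and $k$ times the number of these $X$ for $p=2$. This agrees with our convention, because the digit sum of $k$ is $k-(p-1)v(k!)$. Finally, for $(r,p)=(3,3),(4,2)$ the quotient
\[
\frac{T(k,l)}{T(N,0)}=\pm\binom Nk\frac{(A)_l^\delta(C+k)_l^2}{(A+k)_l(B+k)_l^{1+\delta}}
\]
has valuation at least $2l$.
\end{proof}

Let $\varphi_r$ be the periodic function with the following non-zero values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
r&\text{period}&\varphi_r\\\hline
1&6&1\text{ on }(5,6)\\
2&4&1\text{ on }(2,3);\quad2\text{ on }(3,4)\\
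3&6&2\text{ on }(2,3),(4,5);\quad3\text{ on }(5,6)\\
4&12&1\text{ on }(8,9);\quad2\text{ on }(3,4);\quad3\text{ on }(6,7),(10,11);\\
&&4\text{ on }(2,\frac{12}5),(4,\frac{24}5),(7,\frac{36}5),(9,\frac{48}5),(11,12)
\end{array}
\]

\begin{lemma}\label{lem:step}
For $p\geq5$ we have $\max(0,r-\nu_Q)\leq\varphi_r(s/Q)$. Equality holds unless $r=1$ and $Q$ divides $w-1$ or $w-3$, or $r\geq2$ and $Q$ divides the numerator of $C-X$ for some $X\in\A$.
\end{lemma}
\begin{proof}
Let $r\geq2$. Each $X\in\A$, and also $X=C$, arises by rounding up a number $s/m_X$, where $m_C=12/(r+1)$. Its \emph{position}
\begin{equation}\label{eq:pos}
\omega_X=X^{(Q)}-\frac s{m_XQ}=\frac{X_Q+X-s/m_X}Q
\end{equation}
lies in $(0,1)$, and $X_Q=\lfloor Q\omega_X\rfloor$. So the $X^{(Q)}$ arise from $s/Q$ by the same rules as the $X$ from $s$, up to permuting parameters with the same $m_X$. Comparing the positions over one period shows that $\varphi_r(s/Q)=\max(0,r-\#\{X\in\A:\omega_X<\omega_C\})$. The claim follows.

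Let $r=1$ and $m=\lceil C/Q\rceil$, so that $C_Q=mQ-C$ and $6(m-1)\leq w/Q<6m$. The numbers $12(X+j)$ with $X\in\A$ and $0\leq j\leq C_Q$ are exactly the integers in
\begin{equation}\label{eq:interval}
(w-4,\ 12mQ-w)
\end{equation}
that are prime to $3$ and congruent to $12X$ modulo $4$. We have $\nu_Q\geq1$ if and only if $Q$ divides one of them. If $w/Q<6m-1$, one of $(6m\pm1)Q$ qualifies. Otherwise only $(6m-1)Q$ can qualify, and then it equals $w-1$ or $w-3$.
\end{proof}

\begin{proposition}\label{prop:bound}
We have $\Lambda_p\leq\sum_{Q\leq12w}\max(0,r-\nu_Q)$. If $p>\sqrt w+12$, then $\Lambda_p=\max(0,r-\nu_p)$.
\end{proposition}
\begin{proof}
We claim that each summand $\lambda_Q$ of \eqref{eq:val0} and \eqref{eq:val} is at least $\min(0,\nu_Q-r)$. For \eqref{eq:val0} this is clear. For \eqref{eq:val} let $e=[\alpha_Q\leq C_Q]+[\beta_Q\leq C_Q]$.

Suppose $A_Q+B_Q=C_Q+Q$, so that $\nu_Q=e$. If $\bar N>C_Q$, then $\lambda_Q\geq e-r$. If $\bar N\leq C_Q$, then $\bar k>C_Q$ implies $\bar k+\bar l\geq Q$, whence $\lambda_Q\geq2-r\geq e-r$.

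Suppose $A_Q+B_Q=C_Q$, so that $\nu_Q-r=e-1$. The second line of \eqref{eq:val} is at least $\delta[\bar k>B_Q]$. Thus $\lambda_Q\geq0$ if $\bar N\leq C_Q$. If $\bar N>C_Q$, then $\bar k>B_Q$ or $\bar l>A_Q$, whence $\lambda_Q\geq e-1$. This proves the claim.

Let $Q>12w$. For $p$-integral $X\in\A$ the number $X^{(Q)}$ lies in $\frac1{12}\Z\setminus\Z$ and is less than $\frac{13}{12}$, hence at most $\frac{11}{12}$. So $X_Q\leq Q-C=C_Q$. The same holds for the other $X$, and $\nu_Q=r+1$. This gives the inequality.

If $p>\sqrt w+12$, only $Q=p$ contributes to the bound, by Lemma~\ref{lem:step}. Suppose $\nu_p<r$. Then $k=C_p+1<p$, and all factors of the rising factorials in \eqref{eq:T0} have numerators less than $p^2$. Hence $v(T(k,0))=\nu_p-r$.
\end{proof}

\begin{remark}\label{rem:finite}
The supremum $\Lambda_p$ is attained with $k+l<Q_0^{r+1}$, where $Q_0$ is the least power of $p$ exceeding $12w$. Indeed, for a maximizing pair $\sum\lambda_Q\leq0$, while always $\lambda_Q\geq-r$, and $\lambda_Q\geq0$ for $Q\geq Q_0$. So $\lambda_Q=0$ for some $Q_0\leq Q\leq Q_0^{r+1}$. By the proof above, all brackets vanish for this $Q$. Reducing $k$ and $l$ modulo $Q$ then makes all later summands zero.
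\end{remark}

\section{Absence of cancellation}\label{sec:descent}

In this section we assume the main case. We consider data $(A,B,u)$ of the following kind. The numbers $A,B$ are positive $p$-integral rationals whose sum $C$ is an integer, and $(u_N)$ is a sequence of non-zero rationals with
\begin{equation}\label{eq:u}
|u_{N+m}|\leq|m!|^2|u_N|\qquad(N,m\geq0).
\end{equation}
The \emph{initial data} are $A,B$ from Section~\ref{sec:series} and $u_N=1728^N(\alpha)_N(\beta)_N$. They satisfy \eqref{eq:u}; note that $v(u_N)=2N$ if $p=2$ and $v(u_N)=N$ if $p=3$.

With $\tau$ and $g$ as in \eqref{eq:tau}, we define two sequences and the sizes of their terms:
\begin{align*}
F_N&=u_Ng_N,&S_F(k,l)&=|u_{k+l}\tau(k,l)|,\\
G_N&=u_N(N+1)g_{N+1},&S_G(k,l)&=\max(|k|,|l|)\,|u_{k+l-1}\tau(k,l)|\quad(k+l\geq1).
\end{align*}
For $H\in\{F,G\}$ put $M_H=\sup S_H$, so that $\|H\|:=\sup|H_N|\leq M_H$. We call $H$ \emph{sharp} if equality holds. Our aim is to show that the initial $F$ is sharp. A pair $(k,l)$ is \emph{maximal} for $H$ if $S_H(k,l)=M_H$, and \emph{critical} if $p\mid C+k+l-1$. We also put $M_0=\sup S_F(pk,pl)$.

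Let $a=A_p$, $b=B_p$, $c=C_p$. Either $a+b=c$ (\emph{case I}), or $a+b=c+p$ and $c<\min(a,b)$ (\emph{case II}). Given a modulus $P$ and a digit $0\leq d<p$, a prime marks the objects attached to the new data
\[
A'=A^{(P)},\qquad B'=B^{(P)},\qquad u'_N=u_{PN+d}/(P!)^{2N},
\]
which again satisfy \eqref{eq:u}. In particular $C'=A'+B'$. Unless stated otherwise, $P=p$. If $A_P+B_P<P$, then $C'=C^{(P)}$, and \eqref{eq:wilson} gives
\begin{equation}\label{eq:zero}
\tau(Pk,Pl)\approx(P!)^{-2(k+l)}\tau'(k,l).
\end{equation}

\subsection{Comparison of terms}
Write a pair as $(pk+i,pl+j)$ with $0\leq i,j<p$, and put $N=k+l$. For $c\leq p-2$ we call it \emph{principal} if $(i,j)=(c+1,0)$, or if we are in case I with $i+j=c+1$ and $i\leq\min(a,b)$.

\begin{lemma}\label{lem:compare}
Let $t=|\tau(pk+i,pl+j)|$.
\begin{enumerate}
\item[(a)] In case I with $i+j=p$, we have $t\leq|(pk+p)\tau(pk+p,pl)|$, or $t\leq|(pl+p)\tau(pk,pl+p)|$, or else $a\geq1$ and $t\leq|\tau(pk,pl)|$.
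\item[(b)] In case I with $c\leq p-2$, let the pair be critical but not principal. Then $|\tau|>t$ at another pair with the same sum, or else $a\geq1$ and $t\leq|\tau(pk,pl)|$.
\item[(c)] In case II, let the pair be critical but not principal. Then $|\tau|>t$ at another pair with the same sum, or else $i+j=c+1+p$ and $t\leq|\tau(pk+c+1,pl)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V(l)$ and $U(k)$ be the absolute values of the first and second factor of $\tau$ in \eqref{eq:tau}. As $i$ runs from $0$ to $p$, the function $U(pk+i)$ acquires a factor $<1$ on leaving $a$ and on leaving $b$, and a factor $>1$ on leaving $c$. On reaching $p$ it acquires the factor $|pk+p|^{-1}$. Similarly, $V(pl+j)$ acquires a factor $<1$ on leaving $a$ if $\delta=1$, and the factor $|pl+p|^{-1}$ on reaching $p$. There are no other changes.

In (b) with $i+j=c+1+p$, replace $(i,j)$ by $(p,c+1)$. In (c) with $i+j=c+1$, replace it by $(c+1,0)$. In all remaining situations $i+j>a+b$, and the following replacements give the assertion.
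\[
\begin{array}{l|ccc}
&\text{(a)}&\text{(b)}&\text{(c)}\\\hline
i>\max(a,b)&(p,0)&(c+1,0)&(c+1+p,0)\\
i\leq\max(a,b),\text{ and }\delta=0\text{ or }j>a&(0,p)&(0,c+1)&(c+1,p)
\end{array}
\]
This leaves $\delta=1$, $j\leq a$, $b<i\leq a$. Put $x=A+pl+a$ and $y=B+pk+b$. Let $i_0=0$ in case I and $i_0=c+1$ in case II. Then
\[
U(pk+i)V(pl+j)=|y|^2U(pk+i_0)V(pl).
\]
If $|y|\leq|x|$, the replacement in the second row still works, because it trades $|y|^2$ for the larger factor $|x|$. If $|y|>|x|$, then $|C+pN+a+b|=|x+y|=|y|$. The third factor of $\tau$ then cancels $|y|^2$, and $t=|\tau(pk+i_0,pl)|$.
\end{proof}

\begin{lemma}\label{lem:principal}
In case II we have $\tau(pk+c+1,pl)\approx\tau(c+1,0)(p!)^{-2N}\tau'(k,l)$. In case I with $c\leq p-2$ there are $p$-adic units $\gamma$ and $\gamma_i$ \textup{(}$0\leq i\leq\min(a,b)$\textup{)}, independent of $k,l$, such that $\sum\gamma_i\approx\gamma$ and
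\begin{align*}
\tau(pk+c+1,pl)&\approx\gamma\,p^{-1}(p!)^{-2N}(k+1)\tau'(k+1,l),\\
\tau(pk+i,pl+c+1-i)&\approx\gamma_i\,p^{-1}(p!)^{-2N}(l+1)\tau'(k,l+1).
\end{align*}
\end{lemma}
\begin{proof}
In case II apply \eqref{eq:wilson} to $(X)_{pk+c+1}=(X)_{c+1}(X+c+1)_{pk}$. In case I divide by $\tau(pk,pl)$ and use \eqref{eq:zero}. For $m<p$ and $x=X_p$ we have $(X)_m\approx(-x)_m$ if $m\leq x$, and $(X)_m\approx(-1)^xx!\,(m-1-x)!\,(X+x)$ otherwise. This gives both formulas, with
\[
\frac{\gamma_i}\gamma=\binom ca^2\frac{(-a)_i(-b)_i(-c-1)_i}{i!\,(-c)_i^2}.
\]
These numbers sum to $1$ by the Pfaff--Saalsch\"utz formula.
\end{proof}

We need one more comparison. Suppose that $A_{Q'}+B_{Q'}\geq Q'$ for all powers $p\leq Q'\leq Q$, and put $d=C_Q+1$. Then $p\nmid d$, so $|Q!|=|Q\,d!\,(Q-d)!|$. Moreover $d\bmod Q'\leq\min(A_{Q'},B_{Q'})$. For $Q\mid K$ we obtain from \eqref{eq:kummer}
\begin{equation}\label{eq:block}
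\begin{gathered}
|(A+K)_d|=|(B+K)_d|=|(1+K)_d|=|d!|,\\
|(C+K)_d|\leq|Q\,d!|,\qquad|(C+K+d)_{Q-d}|=|(Q-d)!|.
\end{gathered}
\end{equation}
Combine this with \eqref{eq:u}, $|(X)_Q|\leq|Q!|$ and $|(1+K)_Q|=|(K+Q)(Q-1)!|$. For $k,l$ divisible by $Q$ the result is
\begin{equation}\label{eq:run}
\max\bigl(|k+Q|S_F(k+Q,l),\ |l+Q|S_F(k,l+Q)\bigr)\leq|Q|^{2+\delta}S_F(k+d,l).
\end{equation}

\subsection{The reduction steps}
We say that $H$ \emph{reduces} to $H'\in\{F',G'\}$ if there is a constant $\kappa$ with
\[
M_H=|\kappa|M_{H'}\quad\text{and}\quad|H_{PN+d}-\kappa H'_N|<M_H\text{ for all }N.
\]
If $H'$ is sharp, then $|H_{PN+d}|=M_H$ for some $N$.

All suprema that occur below are finite. For the initial $F$ this is Proposition~\ref{prop:bound}. It is inherited under reductions, and in case I we also have $M_{F'}\leq M_F$ by \eqref{eq:zero}.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(Z)] Suppose that $M_0=M_F$ in case I, or that no maximal pair is critical in case II. Then $F$ reduces to $F'$, with $d=0$ and the least $P\geq p$ such that $A_P+B_P<P$.
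\item[(C)] Otherwise $c\leq p-2$, and $F$ reduces with $d=c+1$. It reduces to $F'$ in case II, and to $G'$ with $|\kappa|=p$ in case I.
\end{enumerate}
\end{lemma}
\begin{proof}
The modulus in (Z) exists, since $A^{(P)},B^{(P)}<1$ for large $P$ for all data that occur, these being positive non-integers with denominator $2$ or $3$.

Let $(k,l)$ be non-critical. Then $S_F(k,l-1)\geq S_F(k,l)$ if $p\nmid l$, and $S_F(k-1,l)\geq S_F(k,l)$ if $p\mid l$ and $p\nmid k$. So any maximal pair can be lowered step by step, staying maximal, until it is critical or divisible by $p$.

(Z) By this observation some maximal pair is divisible by $p$. We claim that every maximal pair with $p\mid k+l$ is divisible by $P$; the assertion then follows from \eqref{eq:zero}. In case I the claim follows from Lemma~\ref{lem:compare}(a) and $|u_{pN+p}|<|u_{pN}|$. In case II such a pair is divisible by $p$, as lowering it would otherwise lead to a critical pair. If it is divisible by some $Q<P$ but not by $pQ$, then \eqref{eq:run} produces a pair of larger size, which is impossible.

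(C) There is a critical maximal pair. In case I we have $M_0<M_F$, so Lemma~\ref{lem:compare}(a) excludes $c=p-1$. By parts (b) and (c) of that lemma, every critical maximal pair is principal. Now apply Lemma~\ref{lem:principal}, using in case I that
\[
\sum_{k+l=N}\bigl((k+1)\tau'(k+1,l)+(l+1)\tau'(k,l+1)\bigr)=(N+1)g'_{N+1}.\qedhere
\]
\end{proof}

We say that $G$ \emph{stops} if $p\nmid C$, $M_G\leq|A|^\delta M_0$, and, in case II, no maximal pair of $G$ is critical.

\begin{lemma}\label{lem:G}
If $G$ does not stop, it reduces with $d=c$. It reduces to $F'$ in case II, and to $G'$ with $|\kappa|=p$ in case I.

If $G$ stops, then the sequence $F$ with the same data satisfies the hypothesis of \textup{(Z)}. Moreover, $G$ is sharp provided that the resulting $F'$ is sharp and
\begin{equation}\label{eq:unit}
|R(0)|=|A|^\delta\qquad\text{or}\qquad|u_{N+1}|=|u_N|\text{ for all }N\equiv0\pmod p.
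\end{equation}
\end{lemma}
\begin{proof}
Let $(k,l)$ be a maximal pair of $G$ with least sum, and suppose it is not critical. Put $(k^*,l^*)=(k,l-1)$ if $|l|\geq|k|$, and $(k^*,l^*)=(k-1,l)$ otherwise. In the latter case $p\mid l$, so $p\nmid C+k-1$. From \eqref{eq:tau} we get
\[
M_G\leq\max(|A|^\delta,|k^*|,|l^*|)\,S_F(k^*,l^*).
\]
By minimality, $\max(|k^*|,|l^*|)S_F(k^*,l^*)<M_G$. Hence $p$ divides $k^*$ and $l^*$, so that $p\nmid C$ and $M_G\leq|A|^\delta M_0$.

It follows that if $G$ does not stop, it has a critical maximal pair, which in case I can be taken of least sum. Also, in case I with $a\geq1$ we have $M_0<M_G$. So the last alternatives in Lemma~\ref{lem:compare}(a) and (b) cannot hold for a maximal pair.

If $c\leq p-2$, the sum of a critical pair is a unit, and we conclude as in (C). If $c=p-1$, we are in case I, and Lemma~\ref{lem:compare}(a) gives a maximal pair with the same sum which is divisible by $p$. The pairs not divisible by $p$ contribute at most $|p|M_G$ to $G_{pN+p-1}$, because of the factor $pN+p$. Thus \eqref{eq:zero} gives the reduction with $\kappa=p/(p!)^2$.

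Now let $G$ stop. For pairs not divisible by $p$ we have $S_F\leq S_G\leq M_G\leq M_0$, and $S_G<M_G$ for critical pairs in case II. So (Z) applies. If $F'$ is sharp, there is $N\equiv0\pmod p$ with $|F_N|=M_0$. Use \eqref{eq:rec} at $N$, multiplied by $u_N$, and at $N+1$, multiplied by $u_{N+1}$. Since $|u_{m-1}mg_m|\leq\|G\|$ for all $m\geq1$, and $N\pm1$ are units, we obtain
\[
|R(0)u_Ng_N|\leq\|G\|,\qquad|(2A)^\delta u_{N+1}g_N|\leq\|G\|.
\]
Under \eqref{eq:unit}, one of these gives $\|G\|\geq|A|^\delta M_0\geq M_G$.
\end{proof}

\subsection{Iteration}
Starting with the initial $F$, we apply Lemmas~\ref{lem:F} and~\ref{lem:G} repeatedly, performing the step (Z) after each stop. Eventually $A,B<1$ and $C=1$. From then on, each step from $G$ to $G'$ decreases the least sum of a maximal pair, by the case $c=p-1$ of the last proof. So we arrive at a sequence $F$ with $C=1$. It is sharp, because then $|\tau(k,l)|\leq|(k+l)!|^{-2}$ and so $M_F=|u_0|=|F_0|$.

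Therefore the initial $F$ is sharp if \eqref{eq:unit} holds at every stop. We have
\[
R(0)=-(A^2+AB+B^2)\quad(r=3),\qquad R(0)=A(B^2+C^2)\quad(r=4),
\]
and $p\nmid C$ at a stop. This proves \eqref{eq:unit} for $r=3$, $p\equiv2\pmod3$ and for $r=4$, $p\equiv3\pmod4$. For the remaining primes, all of which are at least $5$, we have to locate the stops.

The process is at \emph{level} $i$ when the product of the moduli used so far is $Q=p^i$. A level has \emph{type} $F$ or $G$ according to the sequence reached. Write $h_N=u_N/N!^2$ for the initial $u$. At level $i$ the parameters are $A^{(Q)},B^{(Q)}$, and the current $u$ satisfies
\begin{equation}\label{eq:h}
|u_N/N!^2|=|h_{QN+N_i}|,
\end{equation}
where $0\leq N_i<Q$ is the number formed by the digits used. By \eqref{eq:kummer}, $v(h_N)=\sum_{m\geq1}e_m(N)$, where $e_m(N)$ counts the $X\in\{\alpha,\beta\}$ with $X_{p^m}<N\bmod p^m$.

With the positions \eqref{eq:pos} at $Q=p^i$, put
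\[
s_i=s/p^i,\quad t_i=N_i/p^i,\quad y_i=\omega_A+\omega_B,\quad\eta_i=t_i-y_i+[\text{type }F].
\]
Thus $e_i(N_i)$ counts the $X\in\{\alpha,\beta\}$ with $\omega_X<t_i$. We claim that
\begin{equation}\label{eq:eta}
0<\eta_i<1,\quad\text{and}\quad\eta_i=\eta_{i-1}/p\ \text{ if level $i\geq1$ is not reached by (Z).}
\end{equation}
Indeed, $\eta_0=1-y_0\in(0,1)$. In terms of the current parameters, a step replaces $t$ by $(d+t)/P$ and $y$ by $(A_P+B_P+y)/P$. This gives the second assertion. After (Z) the new $\eta$ is $(P-A_P-B_P+t-y)/P$. It lies in $(0,1)$, because $A_P+B_P\leq P-1$, and $A_P+B_P\geq1$ at a stop.

In particular $y_i<t_i<1$ at levels of type $G$.

\begin{lemma}\label{lem:stop}
Let level $i_0$ have type $F$, let levels $i_0+1,\ldots,i_1$ have type $G$, and let $i_1$ be a stop. Let $j=i_0$, or let $i_0<j<i_1$ be a level at which $p\nmid A$. Then $e_m(N_m)=e_m(N_j)$ for some $j<m\leq i_1$.
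\end{lemma}
\begin{proof}
All steps from level $j$ to level $i_1$ are in case I and have $|\kappa|=p$. At level $j$, the supremum $M$ of the current sequence exceeds $M_0$. Put $P=p^{i_1-j}$, and let $(k,l)$ be maximal for $F$ at level $i_1$. Since $i_1$ is a stop, $M\leq PS_F(k,l)$. Compare this with the pair $(Pk,Pl)$ at level $j$, whose size is at most $M_0$. By \eqref{eq:zero} and \eqref{eq:h} we get $|h_{K+N_j}|<P|h_{K+N_{i_1}}|$, where $K=p^{i_1}(k+l)$. Hence
\[
\sum_{m\geq1}\bigl(e_m(K+N_{i_1})-e_m(K+N_j)\bigr)<i_1-j.
\]
All summands are non-negative, so one of those with $j<m\leq i_1$ vanishes.
\end{proof}

\subsection{Depth $3$}
At a level $m$ of type $G$, the inequality $y_m<1$ means that $s_m$ lies in $(0,2)$ or $(3,4)$ modulo $6$. Reduce $s_m$ modulo $6$. In the first case $y_m=(3-s_m)/3$, and one of $\alpha,\beta$ has position $(3-s_m)/4$. In the second case $y_m=(6-s_m)/3$, and one of them has position $(5-s_m)/4$. In both cases this position lies between $\frac14$ and $y_m<t_m$. As $N_j/p^m<\frac15$ for $j<m$, we get $e_m(N_m)>e_m(N_j)$. By Lemma~\ref{lem:stop} there are no stops.

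\subsection{Depth $4$}
Let $p\equiv1\pmod4$. Intervals and integers in the following case distinctions are understood modulo $12$. The number $e_i(N_i)$ counts the integers prime to $3$ in
\[
I_i=(s_i,\ s_i+3t_i).
\]
For $j<m$, the number $e_m(N_j)$ counts those in $p^{j-m}I_j$, which is an initial segment of $I_m$ of length less than $\frac35$. We have $y_i<1$ exactly for $s_i$ in
\begin{equation}\label{eq:low}
(0,2),\quad(\tfrac{12}5,3),\quad(\tfrac{24}5,6),\quad(\tfrac{36}5,9),\quad(\tfrac{48}5,10).
\end{equation}
Let $\zeta$ be the least multiple of $\frac{12}5$ above $s_i$. The fractional part of $y_i$ is $\frac5{12}(\zeta-s_i)$. So at a level $i\geq1$ not reached by (Z), the right endpoint of $I_i$ is
\begin{equation}\label{eq:end}
\zeta+\tfrac14(\zeta-s_i)+3\eta_i,\qquad0<\eta_i<1/p.
\end{equation}
Call a level of type $G$ \emph{free} if $s_i\in(8,9)$ and $e_i(N_i)=0$.

\begin{lemma}\label{lem:free}
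At levels of type $F$, the interval $I_i$ contains no integer $\equiv\pm2\pmod{12}$. Every stop is free.
\end{lemma}
\begin{proof}
We use induction along the process. The interval $I_0$ is empty. A step (Z) divides the interval by $P$, which preserves the first property.

If a level of type $F$ is reached otherwise, the step is in case II, so $y_i>1$. For $s_i$ in $(2,\frac{12}5)$, $(3,\frac{24}5)$, $(6,\frac{36}5)$ or $(10,12)$, the first property follows at once from \eqref{eq:end}. For $s_i\in(9,\frac{48}5)$ it follows if $\eta_i\leq\frac1{12}$, which is clear for $p\geq13$. For $p=5$ we have $s_{i-1}\in(9,12)$, and hence $y_{i-1}>\frac56$. If level $i-1$ is the initial one or is reached by (Z), then $t_{i-1}<\frac15$ and $\eta_{i-1}<\frac15+\frac16$. Otherwise $\eta_{i-1}<\frac15$. In both cases $\eta_i<\frac1{12}$.

Now let $i_0,i_1$ be as in Lemma~\ref{lem:stop}. Let $j$ be the last free level in $(i_0,i_1]$, or $j=i_0$ if there is none. Suppose that $j<i_1$.

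Assume first that $j>i_0$ and $p\mid A$ at level $j$. There $6A\equiv9\pmod{12}$ and $6A-1<s_j<6A$. Since $6A/p\equiv9\pmod{12}$, we get $s_{j+1}\in(\frac{44}5,9)$. Also $\eta_{j+1}<\frac1{25}$. So \eqref{eq:end} is less than $10$ and level $j+1$ is free, a contradiction.

Otherwise Lemma~\ref{lem:stop} gives a level $m\in(j,i_1]$ such that all integers prime to $3$ in $I_m$ lie in $p^{j-m}I_j$. If $s_m$ lies in $(0,1)$, $(\frac{12}5,3)$, $(\frac{24}5,6)$, $(\frac{36}5,8)$ or $(\frac{48}5,10)$, then $I_m$ contains $2$, $4$, $7$, $10$ or $11$ respectively. This integer exceeds $s_m+1$, which is impossible. If $s_m\in(1,2)$, then $2\in I_m$, so $I_j$ contains an integer $\equiv\pm2\pmod{12}$. This is impossible, as $j$ is free or of type $F$. By \eqref{eq:low} we are left with $s_m\in(8,9)$. Then $p^{j-m}I_j\subset(8,10)$, so $m$ is free, again a contradiction.
\end{proof}

We can now verify \eqref{eq:unit}. Consider a stop, say with $s_i\in(12m+8,12m+9)$. Then $A=2m+\frac32$ and $B=3m+\frac52$. Since $e_i(N_i)=0$, formulas \eqref{eq:h} and \eqref{eq:wilson} give
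\[
|u_{N+1}/u_N|=|(N+\alpha^*)(N+\beta^*)|,\qquad\alpha^*=4m+\tfrac{10}3,\quad\beta^*=4m+\tfrac{11}3.
\]
Suppose that \eqref{eq:unit} fails. Then $p$ divides $B^2+C^2$ and $\alpha^*\beta^*$. As $\alpha^*=\frac43B$ and $p\nmid C$, we have $p\mid\beta^*$. Put $Q=p^{v(\beta^*)}$. Modulo $Q$,
\[
A\equiv\alpha^*\equiv-\tfrac13,\qquad B\equiv-\tfrac14.
\]
For every power $p\leq Q'\leq Q$ we thus have $A_{Q'}>Q'/3$ and $B_{Q'}=(3Q'+1)/4$. So \eqref{eq:block} applies, and the modulus $P$ of the step (Z) exceeds $Q$. By the proof of (Z), the sequence $F$ has a maximal pair $(k,l)$ divisible by $pQ$. With $N=k+l$ and $d=C_Q+1$ we have $|(\alpha^*+N)_d|=|d!|$ and $|(\beta^*+N)_d|=|Q\,d!|$. Now \eqref{eq:block} yields
\[
S_F(k+d,l)\geq|Q|^{-3}S_F(k,l)>M_F,
\]
which is absurd. So \eqref{eq:unit} holds at every stop, and the initial $F$ is sharp for both depths and all primes of the main case. In other words:

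\begin{proposition}\label{prop:sharp}
In the main case there is an $N$ with $v\bigl(\sum_{k+l=N}T(k,l)\bigr)=-\Lambda_p$.
\end{proposition}

\section{The denominators and their prime divisors}\label{sec:main}

\begin{theorem}\label{thm:exact}
For $1\leq r\leq4$ and every weight $w$, the number $D_r(w)$ is the least common denominator of the terms $T(k,l)$, $k,l\geq0$, given by \eqref{eq:T} and \eqref{eq:T0}. Thus for every prime $p$ we have $v(D_r(w))=\Lambda_p$, which is computed by Lemma~\ref{lem:val} over the finite range of Remark~\ref{rem:finite}. In particular
\begin{align}
v(D_r(w))&\leq\sum_{i\geq1}\varphi_r(s/p^i)&&\text{for }p\geq5,\label{eq:upper}\\
v(D_r(w))&=\max(0,r-\nu_p)&&\text{for }p>\sqrt w+12.\label{eq:large}
\end{align}
\end{theorem}
\begin{proof}
Since $\xi\in q+q^2\Z[[q]]$, we have $\Z[[\xi]]=\Z[[q]]$. The series $(1+8x)^{1/4}$ has integer coefficients and $E_4\equiv E_6\equiv1\pmod8$, so $q^{-n}\Omega$ is a unit of this ring. By Proposition~\ref{prop:series}, $D_r(w)$ is therefore the least common denominator of the sums $\sum_{k+l=N}T(k,l)$. Their least valuation is $-\Lambda_p$, by Proposition~\ref{prop:sharp} in the main case and by Lemma~\ref{lem:val} otherwise. The last two statements follow from Proposition~\ref{prop:bound} and Lemma~\ref{lem:step}.
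\end{proof}

\begin{remark}
The inequality \eqref{eq:upper} can be strict, since different powers of $p$ interact. For $r=2$, $w=48$, $p=7$ its right side is $1$. But the summand $Q=49$ of \eqref{eq:val0} is positive whenever $49\nmid k$, so $7\nmid D_2(48)$.
\end{remark}

\begin{theorem}\label{thm:primes}
Every prime divisor of $D_1(w)$ is less than $w/5$. For $r=2,3,4$, every prime divisor of $D_r(w)$ is less than $w/2$. These bounds are optimal: every sufficiently large prime $p$ divides $D_1(5p+1)$, and divides $D_r(2p+2)$ for $r=2,3,4$.
\end{theorem}
\begin{proof}
Let $p\geq5$ divide $D_r(w)$. By \eqref{eq:upper} we have $w>5p$ if $r=1$, and $s>2p$ if $r\geq2$. In the latter case $w\geq2p$. Equality would require $s>w$, that is $12\mid2p(r+1)$, which is false. For $p=2,3$ it suffices to know that $D_1(w)=1$ for $w\leq14$ and $D_2(4)=D_3(6)=1$; see \cite{KaKa,N}.

For the optimality we use \eqref{eq:large}. Let $r=1$ and $w=5p+1$. The only odd multiple of $p$ in \eqref{eq:interval} is $w-1$. Since $w\not\equiv4\pmod6$, we have $12X\equiv w+1\pmod4$ for $X\in\A$. So $\nu_p=0$.

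Let $r\geq2$ and $w=2p+2$. For large $p$ we have $2<s/p<\frac{12}5$, so $\varphi_r(s/p)>0$. The numerator of each $C-X$ is positive, and is either less than $p$ or lies between $p+1$ and $p+6$. So equality holds in Lemma~\ref{lem:step}.
\end{proof}

\begin{theorem}\label{thm:growth}
As $w\to\infty$,
\[
\log D_r(w)\sim\kappa_rw,\qquad\kappa_r=\int_0^\infty\varphi_r(t)\,\frac{dt}{t^2}.
\]
Here $\kappa_1=\frac1{12}(\log432-\pi\sqrt3)=0.052\ldots$, $\kappa_2=\frac18(10\log2-\pi)=0.473\ldots$, $\kappa_3=0.688\ldots$ and $\kappa_4=0.981\ldots$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:bound}, each prime contributes at most $r\log(12w)$ to $\log D_r(w)$. So the primes $p\leq\sqrt w+12$ contribute $o(w)$. Each of the exceptional integers in Lemma~\ref{lem:step} is non-zero for large $w$ and of size $O(w)$. Hence $v(D_r(w))=\varphi_r(s/p)$ for all but a bounded number of the larger primes, and
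\[
\log D_r(w)=\sum_p\varphi_r(s/p)\log p+o(w).
\]
The prime number theorem gives the assertion. The values of $\kappa_r$ follow by summing over the periods with Gauss's digamma theorem.
\end{proof}

\end{document}
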